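# Translating to infinity: a short proof of Tanimoto's theorems on ground states of the U(1)-current and Virasoro nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanimoto constructed families of ground states on the U(1)-current net and on the Virasoro nets with $c\ge1$. We give one short proof of his results for both models, based on the weak limit of an observable translated to infinity. The same proof shows that the Virasoro representations are not solitonic, which he expected but left open.

## 1. Known results and what is new

Shifting the chiral current by a constant $q$ defines an automorphism $\alpha_q$ of the U(1)-current net on the line [CLTW2]. The Virasoro nets with $c\ge1$ embed in this net [BS]. Tanimoto [T, Theorems 4.2 and 4.3] composed $\alpha_q$ with the vacuum state to obtain ground states $\omega_q$ of both models. He computed the fields in the GNS representations $\pi_q$, showed that dilations are not implemented, and studied the dual nets. For the current, he also showed that $\pi_q$ is not solitonic. I know of no other proof of these theorems.

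Our proof rests on the limit
$$\pi_q(\tau_a x)\longrightarrow\omega_q(x)\,1\qquad\text{weakly as }|a|\to\infty,\tag{$\star$}$$
where $\tau_a$ is translation by $a$. It replaces three separate arguments of [T]. Two further imported results also become unnecessary.

| Claim | Proof in [T] | Proof here |
|---|---|---|
| Not solitonic | Current only: Weyl operators of non-smooth functions, and a sequence with diverging phases | $(\star)$, for both models |
| No dilations, current | [CLTW1, Lemmas 4.4 and 4.5] | $(\star)$ |
| No dilations, Virasoro | Irreducibility and uniqueness of the invariant vector | $(\star)$ |
| Formulas for the fields | Weyl operators preserve smooth vectors, and a conjugation formula [CLTW2, Lemma 4.6 and proof of Theorem 4.7] | A substitution between finite-energy vectors |
| Virasoro dual nets | The Guido–Longo–Wiesbrock theorem [GLW], which rests on modular theory | A dual net is its own dual, directly from the definition |

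Limits like $(\star)$ are classical; see [Bo, DKKR]. What is new is their use here and the resulting proof, which is Section 3.

Two supplements make the paper self-contained. Both proofs use the results of [BS] on duality in the vacuum representation, and Section 4 reproves them in the form we need. Section 5 proves that $\omega_q=\omega_{-q}$ on the Virasoro nets, an identity that [T] uses for $c>1$ without proof.

## 2. The nets and the theorem

**Conventions.** Inner products are linear in the second variable. The symbol $\int$ denotes the Lebesgue integral divided by $2\pi$, on the line as on the circle. We identify the line with the punctured circle by $\theta=2\arctan t$. A prime on a function means $d/dt$, and a dot means $d/d\theta$. Test functions are real unless stated otherwise.

We use the following standard facts, which make up the construction of the models [BMT; BS, Sections 2 and 4].

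**Fields.** The Fock space $\mathcal H$ is generated from a unit vector $\Omega$ by operators $J_n$ with
$$[J_m,J_n]=m\delta_{m+n,0},\qquad J_n^*=J_{-n},\qquad J_n\Omega=0\quad(n\ge0).$$
Let $\mathcal D$ be the span of the vectors $J_{n_1}\cdots J_{n_k}\Omega$, and let $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Put $L_n=\frac12\sum_{k+l=n}{:}J_kJ_l{:}$, where the colons put the larger index on the right. For smooth $u,F$ on the circle, set
$$J(u)=\sum_n\hat u_nJ_n,\qquad L(F)=\sum_n\hat F_nL_n,\qquad \hat u_n=\int ue^{-in\theta}d\theta .$$
One has $\|J_n\xi\|+\|L_n\xi\|\le C(1+|n|)^{3/2}\|(1+L_0)\xi\|$, and $L(F)+J(u)$ is essentially self-adjoint on $\mathcal D$. We use the same symbol for its closure. By the bound, its domain contains $\mathcal H^\infty=\bigcap_k\operatorname{Dom}L_0^k$, and there it is the sum of its two terms.

**The current net.** The Weyl operators $W(u)=e^{iJ(u)}$ satisfy
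$$W(g)W(u)=e^{i\int u\,dg}\,W(u)W(g).\tag{1}$$
They depend strongly continuously on $u$ in the Sobolev norm $H^{1/2}$ [RS, Theorem X.41]. The U(1)-current net is $\mathcal A(I)=\{W(u):\operatorname{supp}u\subset I\}''$.

Translations $\tau_a=\operatorname{Ad}U(a)$ and dilations $\delta_\lambda$ ($\lambda>0$) preserve $\omega$. They send $W(u)$ to $W(u(\cdot-a))$ and $W(u(\cdot/\lambda))$, respectively. The group $U(a)$ is the second quantization of $e^{iap}$ on $L^2(\mathbb R_+,p\,dp)$. So its generator is positive, and by the Riemann–Lebesgue lemma $U(a)\to|\Omega\rangle\langle\Omega|$ weakly as $|a|\to\infty$.

**The Virasoro nets.** Fix $\kappa\in\mathbb R$. For $f\in C_c^\infty(\mathbb R)$ and bounded intervals $I$, put
$$T(f)=L(f\theta'),\qquad T^\kappa(f)=T(f)+\kappa J(f'),\qquad\mathcal B(I)=\{e^{iT^\kappa(f)}:\operatorname{supp}f\subset I\}''.$$
Then $\mathcal B(I)\subset\mathcal A(I)$, and $\mathcal B$ is covariant under translations and dilations. On $\mathcal K=\overline{\bigcup_I\mathcal B(I)\Omega}$, the field $T^\kappa$ restricts to the vacuum stress-energy tensor $T_c$ of central charge $c=1+12\kappa^2$. As in [T], we thereby identify $\mathcal B$ with $\mathrm{Vir}_c$ on the line. Every $c\ge1$ occurs. (The formula $c=1+\kappa^2$ in [T] amounts to rescaling $\kappa$.)

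On the circle, $\mathcal A$ and $\mathrm{Vir}_c$ are Möbius covariant nets. Hence they are local and additive, the vacuum is cyclic for each interval algebra, and the algebras of complementary arcs are each other's commutants (Haag duality) [GF, FJ].

**The shifts.** Let $\rho$ be a smooth real function on the line. For bounded $I$, choose $g\in C_c^\infty(\mathbb R)$ with $g'=\rho$ on $I$, and put $\alpha_\rho=\operatorname{Ad}W(g)$ on $\mathcal A(I)$. By (1),
$$\alpha_\rho(W(u))=e^{i\int\rho u\,dt}\,W(u).\tag{2}$$
So $\alpha_\rho$ is independent of the choices and is an automorphism of each $\mathcal A(I)$. Only constant shifts $\rho=q$ are needed before Section 5.

Let $\mathcal N$ be either $\mathcal A$ or $\mathcal B$, on bounded intervals. Elements of the algebras $\mathcal N(I)$ are called *local*. States and representations are defined on the C\*-algebra they generate. On $\mathcal N$, put
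$$\omega_q=\omega\circ\alpha_q,\qquad\mathcal H_q=\overline{\textstyle\bigcup_I\alpha_q(\mathcal N(I))\Omega},\qquad\pi_q(x)=\alpha_q(x)|_{\mathcal H_q}.$$
Thus $\pi_0$ is the vacuum representation.

A *ground state* is a translation-invariant state whose GNS translations have a positive generator. We call $\pi_q$ *normal on a half-line* if the map $\pi_0(x)\mapsto\pi_q(x)$, for $x$ local in that half-line, extends $\sigma$-weakly continuously to the generated von Neumann algebra. A *solitonic* representation is one that is normal on half-lines.

The *dual* of a local net $\mathcal M$ on the line is
$$\mathcal M^d(a,b)=\mathcal M_a\cap\mathcal M_b',\qquad\text{where }\ \mathcal M_a=\bigvee_{I\Subset(a,\infty)}\mathcal M(I).$$

**Theorem.** *Let $\mathcal N$ be $\mathcal A$ or $\mathcal B$, and let $q\in\mathbb R$.*

**(a)** *$\omega_q$ is a ground state with GNS triple $(\pi_q,\mathcal H_q,\Omega)$, and $\omega_q\circ\delta_\lambda=\omega_{\lambda q}$.*

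**(b)** *We have $\alpha_q(e^{isJ(f)})=e^{isJ_q(f)}$ and $\alpha_q(e^{isT^\kappa(f)})=e^{isT_q^\kappa(f)}$. The domains of these generators contain $\mathcal H^\infty\ni\Omega$, and on $\mathcal H^\infty$*
$$J_q(f)=J(f)+q\int f\,dt,\qquad T^\kappa_q(f)=T(f)+qJ(f)+\kappa J(f')+\frac{q^2}2\int f\,dt .$$

**(c)** *Their expectations in $\Omega$ are $q\int f\,dt$ and $\frac{q^2}2\int f\,dt$. The states $\omega_q$ differ on $\mathcal A$ for different $q$, and on $\mathcal B$ for different $q^2$.*

**(d)** *If $q\ne0$, then $\pi_q$ is not normal on any half-line, and no dilation $\delta_\lambda$ with $\lambda\neq1$ is unitarily implemented in $\pi_q$.*

**(e)** *The dual net of $\pi_q(\mathcal A)$ is $\mathcal A$. The dual net of $\pi_q(\mathcal B)$ is not unitarily equivalent to $\mathrm{Vir}_{c'}$ for any $c'>1$.*

**(f)** *As a state on $\mathrm{Vir}_c$, $\omega_q$ depends only on $c$ and $q^2$. In particular, all these states with $q\ne0$ are connected by dilations.*

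This contains Theorems 4.2 and 4.3 of [T], with two necessary qualifications made explicit. The vacuum $q=0$ is dilation invariant and must be excluded from (d). On $\mathcal A$, dilations connect only values of $q$ of the same sign. The non-normality in (d) for $\mathcal B$ is the statement left open after Theorem 4.3 of [T].

## 3. Proof of (a)–(e)

### Part (a)

Checking on Weyl operators with (2) gives
$$\alpha_q\tau_a=\tau_a\alpha_q,\qquad\alpha_\rho\delta_\lambda=\delta_\lambda\alpha_{\lambda\rho(\lambda\,\cdot)}.\tag{3}$$
So $\omega_q$ is translation invariant and $\omega_q\circ\delta_\lambda=\omega_{\lambda q}$. By construction, $(\pi_q,\mathcal H_q,\Omega)$ is its GNS triple. Since $U(a)\alpha_q(x)\Omega=\alpha_q(\tau_ax)\Omega$, the GNS translations are the restrictions of $U(a)$. Their generator is therefore positive. ∎

### Parts (b) and (c)

**Lemma.** *For real smooth $F,u,g$ on the circle, the following self-adjoint operators are equal:*
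$$W(g)\big(L(F)+J(u)\big)W(g)^*=L(F)+J(u+F\dot g)+\int\big(u\dot g+\tfrac12F\dot g^2\big)d\theta.\tag{4}$$

*Proof.* Let $W=W(g)$ and $\eta,\xi\in\mathcal D$. Replace $u$ by $su$ in (1) and differentiate matrix elements at $s=0$:
$$\langle WJ(u)\eta,\xi\rangle=\Big\langle W\eta,\Big(J(u)+\int u\dot g\,d\theta\Big)\xi\Big\rangle.\tag{5}$$
Taking $\cos n\theta$ and $\sin n\theta$ for $u$ gives
$$\langle WJ_{-n}\eta,\xi\rangle=\langle W\eta,(J_n+b_n)\xi\rangle,\qquad b_n=\int e^{in\theta}\dot g\,d\theta .$$
The $J_n$ preserve $\mathcal D$, so we may apply this twice in each term of $L_{-n}$:
$$\begin{aligned}
\langle WL_{-n}\eta,\xi\rangle&=\tfrac12\sum_{k+l=n}\big\langle W\eta,\ {:}(J_k+b_k)(J_l+b_l){:}\,\xi\big\rangle\\
&=\Big\langle W\eta,\Big(L_n+J(e^{in\theta}\dot g)+\tfrac12\int e^{in\theta}\dot g^2d\theta\Big)\xi\Big\rangle .
\end{aligned}$$
The sums quadratic in $J$ are finite on $\mathcal D$, and the others converge because $b_k$ decreases rapidly.

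Multiply by $\hat F_n$, sum over $n$, and add (5). With $X=L(F)+J(u)$ and $Y$ the right side of (4), we get
$$\langle X\eta,W^*\xi\rangle=\langle\eta,W^*Y\xi\rangle .$$
Since $\mathcal D$ is a core for the self-adjoint operator $X$, this says that $W^*\xi\in\operatorname{Dom}X$ and $WXW^*\xi=Y\xi$. Since $Y$ is essentially self-adjoint on $\mathcal D$, (4) follows. ∎

Take $F=f\theta'$, $u=\kappa f'$, and $g'=\rho$ on an interval containing $\operatorname{supp}f$. The lemma shows that $s\mapsto\alpha_\rho(e^{isT^\kappa(f)})$ has generator
$$T^\kappa_\rho(f)=T(f)+J(\rho f+\kappa f')+\int\big(\tfrac12\rho^2f+\kappa\rho f'\big)dt.\tag{6}$$
For $\rho=q$ this is the formula in (b), since $\int f'dt=0$. The formula for $J_q$ is (2). Both generators have the form $L(F)+J(u)+\text{const}$, so their domains contain $\mathcal H^\infty$.

The fields $J$ and $T$ have vacuum expectation zero, which gives the expectations in (c). The state determines these expectations, by differentiating $\omega_q(e^{isJ(f)})$ or $\omega_q(e^{isT^\kappa(f)})$ at $s=0$. So it determines $q$ on $\mathcal A$ and $q^2$ on $\mathcal B$. ∎

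### Part (d)

Let $x,y,z$ be local elements of $\mathcal A$. For large $|a|$, $\tau_a(x)$ commutes with $z$, so
$$\langle y\Omega,\tau_a(x)z\Omega\rangle=\langle z^*y\Omega,U(a)x\Omega\rangle\longrightarrow\langle y\Omega,z\Omega\rangle\,\omega(x).$$
The vectors $y\Omega$ are dense and $\|\tau_a(x)\|=\|x\|$. Hence $\tau_a(x)\to\omega(x)1$, both weakly and $\sigma$-weakly. Apply this to $\alpha_q(x)$, use (3), and restrict to $\mathcal H_q$. This proves $(\star)$, in both topologies, for every local $x$ in $\mathcal N$ and every $q$.

Now let $q\neq0$.

*Suppose $\pi_q$ is normal on a half-line.* Translate any local $x$ to infinity along that half-line. By $(\star)$, $\pi_0(\tau_ax)\to\omega_0(x)1$, so normality gives $\pi_q(\tau_ax)\to\omega_0(x)1$. By $(\star)$ again, $\omega_q=\omega_0$, contradicting (c). The same argument excludes an extension that is continuous in the weak operator topology.

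*Suppose a unitary $V$ implements $\delta_\lambda$ in $\pi_q$.* Then
$$V\pi_q(\tau_ax)V^*=\pi_q(\tau_{\lambda a}\delta_\lambda x).$$
Letting $a\to\infty$ gives $\omega_q(x)=\omega_q(\delta_\lambda x)=\omega_{\lambda q}(x)$. By (c), $\lambda=1$. ∎

### Part (e)

We use two facts about the vacuum representation, due to [BS] and proved in Section 4:
$$\mathcal A^d=\mathcal A,\qquad\mathrm{Vir}_{c'}^{\,d}\ne\mathrm{Vir}_{c'}\quad(c'>1).\tag{7}$$
Since $\pi_q(\mathcal A(I))=\mathcal A(I)$, the first claim follows.

For the second, let $\mathcal M$ be any local net. If $I\Subset\tilde I\Subset(a,\infty)$, then
$$\mathcal M(I)\subset\mathcal M^d(\tilde I)\subset\mathcal M_a .$$
So $\mathcal M$ and $\mathcal M^d$ have the same half-line algebras, and $(\mathcal M^d)^d=\mathcal M^d$. Being one's own dual is preserved by unitary equivalence. By (7), no dual net is equivalent to $\mathrm{Vir}_{c'}$ on the line. In particular, no extension of a dual net to the circle is equivalent to $\mathrm{Vir}_{c'}$. ∎

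## 4. The two vacuum facts

The results (7) are not new, and neither is the idea of detecting the failure of duality with the current [BS, Section 4].

**The current net is its own dual.** By Haag duality and additivity, $\mathcal A^d(a,b)$ is the commutant of $\mathcal R=\mathcal A(-\infty,a)\vee\mathcal A(b,\infty)$. It suffices to show that $W(u)\in\mathcal R$ whenever $u$ is supported in the arc complementary to $[a,b]$.

Smooth functions vanishing near the point $\infty$ are dense in $H^{1/2}(S^1)$. Indeed, a continuous functional annihilating them is a distribution supported at that point. Its Fourier coefficients are $(-1)^np(n)$ for a polynomial $p$, and $\sum_n|p(n)|^2/(1+|n|)<\infty$ forces $p=0$.

Approximate $u$ by such real functions. Multiply them by a fixed smooth cutoff that is supported in the arc and equals $1$ on $\operatorname{supp}u$. This gives $u_k\to u$ in $H^{1/2}$ with $W(u_k)\in\mathcal R$. Hence $W(u)\in\mathcal R$. ∎

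**For $c>1$, $\mathrm{Vir}_c$ is not its own dual.** Here $\kappa\ne0$. Let $I=(-1,1)$, and choose $u$ supported in $I$ with $\int u\,dt\ne0$. Let $E$ be the projection onto $\mathcal K$, and define the self-adjoint operators
$$x=\sin J(u)\in\mathcal A(I),\qquad y=Ex|_{\mathcal K}.$$
Both $x$ and $E$ commute with $\mathcal B(I_1)$ for every bounded $I_1$ disjoint from $I$. So $y$ commutes with $\mathrm{Vir}_c(-\infty,-1)$ and $\mathrm{Vir}_c(1,\infty)$. By Haag duality on the circle, $y\in\mathrm{Vir}_c^{\,d}(I)$.

Suppose $y\in\mathrm{Vir}_c(I)$. Choose $f\in C_c^\infty(\mathbb R)$ equal to $t^2$ near $\bar I$. The Möbius generator $T_c(t^2)$ annihilates $\Omega$, so $T_c(f)\Omega=T_c(f-t^2)\Omega$. The vector field $(f-t^2)\partial_t$ is smooth on the circle and supported in the arc complementary to $\bar I$. Thus $T_c(f-t^2)$ commutes with $y$, and the number
$$\langle y\Omega,T_c(f-t^2)\Omega\rangle=\langle x\Omega,T^\kappa(f)\Omega\rangle$$
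is real.

However, $x\Omega$ has only odd particle numbers, and its one-particle component is $\omega(W(u))J(u)\Omega$, where $\omega(W(u))=e^{-\|J(u)\Omega\|^2/2}>0$. The vector $T(f)\Omega$ has two particles. Since $2\operatorname{Im}\langle J(u)\Omega,J(v)\Omega\rangle=\int uv'dt$, we obtain
$$\operatorname{Im}\langle x\Omega,T^\kappa(f)\Omega\rangle=\frac\kappa2\,\omega(W(u))\int uf''dt=\kappa\,\omega(W(u))\int u\,dt\ne0 .$$
This is a contradiction. ∎

## 5. The sign of $q$: proof of (f)

We obtain $\omega_{\pm q}$ as scaling limits of lowest weight states with equal weights. For $Q\in\mathbb R$, put
$$L_n^Q=L_n+(Q+i\kappa n)J_n+h\,\delta_{n,0},\qquad h=\tfrac12(Q^2+\kappa^2).$$
These operators form the standard unitary oscillator representation of the Virasoro algebra on $\mathcal D$, with central charge $1+12\kappa^2$ [KR, Section 3.4]. See [Ca, Section 4] for its use with nets. The vector $\Omega$ satisfies $L_0^Q\Omega=h\Omega$ and $L_n^Q\Omega=0$ for $n>0$.

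The Virasoro relations determine the inner products of the vectors $L^Q_{n_1}\cdots L^Q_{n_k}\Omega$ from $c$ and $h$ alone. Therefore
$$S:\ L^Q_{n_1}\cdots L^Q_{n_k}\Omega\longmapsto L^{-Q}_{n_1}\cdots L^{-Q}_{n_k}\Omega$$
is a well-defined isometry on their span $\mathcal V$. Extend it to a partial isometry vanishing on $\mathcal V^\perp$, so that $S\Omega=S^*\Omega=\Omega$.

The space $\mathcal V$ is a sum of subspaces of the finite-dimensional eigenspaces of $L_0$. Hence $\mathcal D=\mathcal V\oplus(\mathcal D\cap\mathcal V^\perp)$, and both summands are invariant under all $L_n^Q$. It follows that $SL_n^Q=L_n^{-Q}S$ on $\mathcal D$.

Now take the shift
$$\rho_Q=Q\theta'+\kappa\,\frac{\theta''}{\theta'}=\frac{2(Q-\kappa t)}{1+t^2}.$$
With $F=f\theta'$, we have $\rho_Qf+\kappa f'=QF+\kappa\dot F$. The part of the integral in (6) that is odd in $Q$ equals $Q\kappa\int(f\theta')'dt=0$. So, on $\mathcal D$,
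$$T^\kappa_{\rho_Q}(f)=\sum_n\hat F_nL_n^Q+(\text{a scalar even in }Q).$$
Thus $S$ intertwines $T^\kappa_{\rho_Q}(f)$ with $T^\kappa_{\rho_{-Q}}(f)$ on the core $\mathcal D$. It therefore intertwines their closures and their exponentials. Hence $S\alpha_{\rho_Q}(x)=\alpha_{\rho_{-Q}}(x)S$ for $x\in\mathcal B(I)$, and
$$\omega\circ\alpha_{\rho_Q}=\omega\circ\alpha_{\rho_{-Q}}\quad\text{on }\mathcal B .$$

Compose with $\delta_\lambda$ and take $Q=q/(2\lambda)$. By (3), the two shifts
$$\frac{\pm q-2\kappa\lambda^2t}{1+\lambda^2t^2}$$
give the same state on $\mathcal B$. As $\lambda\to0$, they converge to $\pm q$ with all derivatives on compact sets. For a fixed $I$, take as $g$ their primitives vanishing at $0$, multiplied by a fixed cutoff equal to $1$ on $I$. The implementing Weyl operators then converge strongly, and so $\omega_q=\omega_{-q}$ on $\mathcal B(I)$.

Finally, the unitary that fixes $\Omega$ and sends $J_n$ to $-J_n$ carries $T_q^\kappa(f)$ to $T_{-q}^{-\kappa}(f)$. So the state on $\mathrm{Vir}_c$ is also independent of the sign of $\kappa$. The last assertion of (f) follows from (a). ∎

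## References

- **[Bo]** H.-J. Borchers, *On the vacuum state in quantum field theory. II*, Comm. Math. Phys. 1 (1965), 57–79.
- **[BMT]** D. Buchholz, G. Mack, I. Todorov, *The current algebra on the circle as a germ of local field theories*, Nucl. Phys. B Proc. Suppl. 5B (1988), 20–56.
- **[BS]** D. Buchholz, H. Schulz-Mirbach, *Haag duality in conformal quantum field theory*, Rev. Math. Phys. 2 (1990), 105–125.
- **[Ca]** S. Carpi, *On the representation theory of Virasoro nets*, Comm. Math. Phys. 244 (2004), 261–284.
- **[CLTW1]** P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, *Thermal states in conformal QFT. I*, Comm. Math. Phys. 309 (2012), 703–735.
- **[CLTW2]** P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, *Thermal states in conformal QFT. II*, Comm. Math. Phys. 315 (2012), 771–802.
- **[DKKR]** S. Doplicher, R. V. Kadison, D. Kastler, D. W. Robinson, *Asymptotically abelian systems*, Comm. Math. Phys. 6 (1967), 101–120.
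- **[FJ]** K. Fredenhagen, M. Jörß, *Conformal Haag–Kastler nets, pointlike localized fields and the existence of operator product expansions*, Comm. Math. Phys. 176 (1996), 541–554.
- **[GF]** F. Gabbiani, J. Fröhlich, *Operator algebras and conformal field theory*, Comm. Math. Phys. 155 (1993), 569–640.
- **[GLW]** D. Guido, R. Longo, H.-W. Wiesbrock, *Extensions of conformal nets and superselection structures*, Comm. Math. Phys. 192 (1998), 217–244.
- **[KR]** V. G. Kac, A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
- **[T]** Y. Tanimoto, *Ground state representations of some non-rational conformal nets*, arXiv:1807.11723 (2018).
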